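\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\gasket}{\mathcal{S}_\alpha}
\newcommand{\dem}{\vskip 3mm\noindent{\bf Proof.}\hskip10pt}
\newcommand{\cq}{\hfill$\square$\medskip}
\newcommand{\rem}{\noindent{\bf Remark.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Scaling limits of dense stable planar maps\\ have a random topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stable gasket is the scaling limit of random planar maps with large faces in the dense phase. We prove the conjecture of Curien, Miermont and Riera that two independent stable gaskets are a.s.~not homeomorphic. Moreover, a.s.~every homeomorphism between two open subsets of one gasket is the identity. The proofs describe the finite cuts of the gasket by means of two geodesic laminations of the disk.
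\end{abstract}

\section{Introduction}

The subject of this paper is the topology of the scaling limits of random planar maps. For uniform $2k$-angulations the limit is a sphere \cite{LGP}. When the face degrees have a heavy tail of index $\alpha\in\,]1,2[$, the limit is a space with holes, whose topological type is known for $\alpha\geq 3/2$ \cite{CMR}. We treat the remaining case $\alpha<3/2$, and show that every topological type then has probability zero.

Let $(q_k)_{k\geq1}$ be a sequence of nonnegative numbers. The {\it Boltzmann weight} of a rooted bipartite planar map is the product of the numbers $q_{\deg(f)/2}$ over its faces $f$. We assume that the sequence is {\it non-generic with exponent} $\alpha\in\,]1,2[$. This means that the total weight of the maps with a marked vertex whose root face has degree larger than $k$ is equivalent to a positive constant times $k^{-\alpha}$. Choose a map $M_n$ with $n$ vertices with probability proportional to its weight. Write ${\bf m}_n$ for its vertex set, and $d_n$ for its graph distance multiplied by $n^{-1/(2\alpha)}$.

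Le Gall and Miermont \cite{LGM} obtained subsequential limits of $({\bf m}_n,d_n)$ in the Gromov-Hausdorff topology. Curien, Miermont and Riera \cite[Theorem 1.1]{CMR} proved that the whole sequence converges in distribution, up to a constant factor, to a random compact metric space $\gasket$. In the {\it dilute phase} $\alpha\in[3/2,2[$, they showed that $\gasket$ is a.s.~homeomorphic to the Sierpi\'nski carpet. In the {\it dense phase} $\alpha\in\,]1,3/2[$, the space $\gasket$ is called the {\it stable gasket}. They proved that it embeds in the sphere and that its holes touch one another. They also conjectured, in the introduction of \cite{CMR}, that two independent samples are a.s.~not homeomorphic.

Our main theorem gives this conjecture in a local form, together with a rigidity property. A {\it continuum} is a compact connected metric space.

\begin{theorem}
\label{main}
Let $\alpha\in\,]1,3/2[$.

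\noindent{\rm(i)} Let $K$ be a continuum. Almost surely, no nonempty open subset of $\gasket$ is homeomorphic to an open subset of $K$. In particular, two independent copies of $\gasket$ are almost surely not homeomorphic.

\noindent{\rm(ii)} Almost surely, if $\varphi:U\to V$ is a homeomorphism between two open subsets of $\gasket$, then $U=V$ and $\varphi$ is the identity.
\end{theorem}

\rem Both assertions fail for the sphere and for the Sierpi\'nski carpet, so the range of $\alpha$ cannot be enlarged. We do not decide whether $\alpha$ can be recovered from the topological type of one sample.

\medskip
We start from the method by which Le Gall and Paulin \cite{LGP} identified the sphere. The limit of the maps is a quotient of the circle by two equivalence relations. They draw these relations as geodesic laminations, one in each hemisphere, and apply a theorem of Moore. The embedding of $\gasket$ in the sphere is obtained in the same way in \cite{CMR}. However, the gasket has cut points, and an abstract homeomorphism has no a priori reason to respect this embedding. We use the two laminations for another purpose. They show that the finite sets that disconnect the gasket correspond to closed curves that pass alternately through a hole of the first lamination and along a leaf of the second one (Proposition \ref{cuts}). The maximality of the second lamination, proved in \cite{LGP}, is what makes this description exact.

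It follows that the abstract topology remembers the following picture. Between two consecutive points where a hole touches itself, the holes that touch it on both sides are arranged like the rungs of a ladder. Two successive rungs may or may not touch, and this defines an infinite binary word. A given continuum can contain only countably many such words. On the other hand, we cut the ladder into independent pieces and deduce that the law of its word has no atom.

Theorem \ref{main} has a consequence for finite maps. Let $\eta:\RR_+\to\RR_+$ be continuous with $\eta(0)=0$, and let $\varepsilon>0$. A mapping $f:(E,d)\to(E',d')$ is an {\it $(\eta,\varepsilon)$-equivalence} if every point of $E'$ is within distance $\varepsilon$ of $f(E)$ and if, for all $u,v\in E$,
$$
d'(f(u),f(v))\leq\eta(d(u,v))+\varepsilon\;,\qquad d(u,v)\leq\eta(d'(f(u),f(v)))+\varepsilon\;.
$$
A linear function $\eta$ gives the quasi-isometries.

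\begin{corollary}
\label{discrete}
Let $\alpha\in\,]1,3/2[$. Fix $\eta$ as above, $\delta>0$ and a sequence $\varepsilon_n\to0$, and let $({\bf m}'_n,d'_n)$ be an independent copy of $({\bf m}_n,d_n)$. The following event has probability $1-o(1)$: there is no $(\eta,\varepsilon_n)$-equivalence from ${\bf m}_n$ to ${\bf m}'_n$, and every $(\eta,\varepsilon_n)$-equivalence $f$ from ${\bf m}_n$ to itself satisfies $\max_v d_n(v,f(v))<\delta$.
\end{corollary}

Let us describe the closest earlier work. The sphericity theorem of \cite{LGP} rests on the description of the limit in \cite{LG}, and Miermont \cite{Mie} gave another proof. Yearwood \cite{Yea} proved that, for $\kappa\in\,]4,8[$, a.s.~no homeomorphism of the closed half-plane maps the range of an SLE$_\kappa$ onto the range of an independent one. The plan of attaching a random word to each member of a countable family of points is not new: we take it from that work and from the heuristic discussion of the conjecture in \cite{CMR}. Miller and Tian \cite{MT} recently showed that the Brownian sphere has no nontrivial quasisymmetric automorphism, and Theorem \ref{main}(ii) is a purely topological statement of the same kind. The results of \cite{CMR} on which we rely are stated at the beginning of Section 3.

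Section 2 is deterministic. It describes the finite cuts of a quotient of the circle by two laminations, and constructs the words. In Section 3 we prove Theorem \ref{main} and Corollary \ref{discrete}, assuming two lemmas which say that certain patterns of rungs have positive probability. Section 4 establishes these lemmas.

\section{Finite cuts and geodesic laminations}

Let $\DD$ be the hyperbolic disk and $\sphere^1$ its boundary circle. The arcs $[a,b]$ and $]a,b[$ of $\sphere^1$ run counterclockwise from $a$ to $b$, and $ab$ is the geodesic line with ends $a$ and $b$. A {\it geodesic lamination} is a closed union of disjoint geodesic lines, called its {\it leaves}. A subset $P$ of a space $E$ {\it separates} $x$ from $y$ if $E\setminus P$ is the union of two disjoint open sets, one containing $x$ and the other containing $y$.

We are given two objects. The first is a closed equivalence relation $\sim_0$ on $\sphere^1$, whose classes have at most two points, such that the lines joining distinct equivalent points are disjoint. These lines form a lamination $L_0$. A {\it face} is the set of the points of $\sphere^1$ that lie in the closure of a given connected component of $\DD\setminus L_0$. A {\it face point} is a point of some face.

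The second object is a continuous function $g:\sphere^1\to\RR$. We write $a\sim_g b$ if $g(a)=g(b)$ and $g\geq g(a)$ on one of the arcs $[a,b]$, $[b,a]$. The union of the lines joining distinct equivalent points is denoted by $L_g$. Throughout this section we assume the following.
\begin{description}
\item[$(H_1)$] Distinct components of $\DD\setminus L_0$ have disjoint faces.
\item[$(H_2)$] The values of $g$ at its local minima are pairwise distinct.
\item[$(H_3)$] No point has a nontrivial class for both $\sim_0$ and $\sim_g$.
\item[$(H_4)$] No face point is a local minimum of $g$.
\end{description}

By $(H_2)$ and \cite[Proposition 2.1]{LGP} with its proof, the classes of $\sim_g$ have at most three points, and $L_g$ is a maximal lamination. Thus a line that crosses no leaf of $L_g$ is itself a leaf, and the components of $\DD\setminus L_g$ are ideal triangles. By $(H_3)$, the union of $\sim_0$ and $\sim_g$ is a closed equivalence relation $\approx$. The quotient $\Sigma=\sphere^1/\!\approx$ is a continuum, and $p:\sphere^1\to\Sigma$ denotes the projection. We record three simple facts.
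\begin{description}
\item[(a)] Each class of $\approx$ contains at most two face points. Indeed, a class with three points contains a local minimum of $g$.
\item[(b)] If $F$ is a face, each component of $\sphere^1\setminus F$ has $\sim_0$-equivalent endpoints. Hence $p(F)$ is connected, and so is $p(F\cap[a,b])$ for $a,b\in F$. Any other face is contained in a single component of $\sphere^1\setminus F$.
\item[(c)] In each of $L_0$ and $L_g$, every leaf is a limit of other leaves. Otherwise it would border two complementary components. For $L_0$ this contradicts $(H_1)$, and for $L_g$ it gives a class with four points.
\end{description}

A {\it contact} is a pair $\{s,t\}$ of distinct face points with $s\sim_g t$, and its {\it level} is $g(s)$. Two sets of face points {\it touch} if some contact has one point in each of them. A finite set of face points is {\it even} if it has an even number of points in each face and in each class of $\sim_g$. If $L_0$ and $L_g$ are drawn in opposite hemispheres, an even set is the trace on the equator of a family of closed curves that cross no leaf.

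\begin{proposition}
\label{cuts}
Let $P$ be a finite subset of $\Sigma$, and let $s,t\in\sphere^1\setminus p^{-1}(P)$. Then $P$ separates $p(s)$ from $p(t)$ if and only if $p^{-1}(P)$ contains an even set having an odd number of points in $]s,t[$.
\end{proposition}

\dem
The set $p^{-1}(P)$ is finite. Call a leaf of $L_0$ or of $L_g$ {\it free} if its ends are not in this set. All but finitely many leaves are free.

Let $Q\subset p^{-1}(P)$ be an even set as in the statement. Color the components of $\sphere^1\setminus Q$ alternately black and white. Each face lies on one side of any given leaf of $L_0$. Each class of $\sim_g$ that meets $Q$ lies on one side of any given free leaf of $L_g$. Therefore a free leaf has an even number of points of $Q$ on each side, and its two ends have the same color. The coloring thus induces a partition of $\Sigma\setminus P$ into two open sets, and $p(s)$ and $p(t)$ have different colors.

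Conversely, suppose that $\Sigma\setminus P$ is the disjoint union of a black open set containing $p(s)$ and a white open set containing $p(t)$. Pull the colors back to the circle, and let $Q\subset p^{-1}(P)$ be the set of points where the color changes. It has an odd number of points in $]s,t[$. The components of $\sphere^1\setminus Q$ are alternately black and white, up to finitely many points, and the ends of a free leaf have the same color.

Let $L$ be one of the two laminations. We claim that $Q$ can be split into pairs such that the line joining each pair crosses no leaf of $L$. Group the black arcs into clusters, two arcs being in the same cluster if they are connected by a chain of free leaves of $L$ and black arcs. If a cluster consists of $I_1,\ldots,I_k$ in cyclic order, pair the end of $I_j$ with the beginning of $I_{j+1}$, where $I_{k+1}=I_1$. Every point of $Q$ is an endpoint of exactly one black arc, so this is a pairing of $Q$.

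Suppose that one of the resulting lines crosses a leaf of $L$. By (c), it crosses a free leaf. One end of this free leaf lies between $I_j$ and $I_{j+1}$, hence outside the cluster. Its other end is then outside the cluster too, and lies between two other successive arcs of the cluster. The leaf therefore divides the cluster into two nonempty parts. It must cross a leaf joining these parts, which is absurd. This proves the claim.

For $L=L_g$, maximality shows that paired points are $\sim_g$-equivalent. So $Q$ has an even number of points in each class of $\sim_g$. By $(H_3)$, no point of $Q$ is the end of a leaf of $L_0$. The lines obtained for $L=L_0$ are thus contained in $\DD\setminus L_0$, and each of them joins two points of a face. By $(H_1)$, the set $Q$ is even.
\cq

A {\it ladder} on a face $F$ consists of four distinct points $a,a',b',b$ of $F$, in counterclockwise order, such that
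$$
g(a)=g(b)=\min_{[a,b]}g\;,\qquad g(a')=g(b')=\min_{[a',b']}g\;,
$$
and such that the two sides $F^-=F\,\cap\,]a,a'[$ and $F^+=F\,\cap\,]b',b[$ do not touch. We fix a ladder and set
$$
x=p(a)\;,\qquad y=p(a')\;,\qquad C=p([a,b])\;,\qquad A=\;]a,a'[\;\cup\;]b',b[\;.
$$
By (a), we have $x\neq y$. No leaf of either lamination crosses $ab$ or $a'b'$. Hence the sets $C\setminus\{x\}$ and $p([a',b'])\setminus\{y\}$ are open in $\Sigma$, and $C\neq\Sigma$.

By (a) again, a face point in $A$ is equivalent neither to $a$ nor to $a'$. Since leaves do not cross, we get the following fact.
\begin{description}
\item[(d)] A contact with one point in $A$ has both points in $A$. A face $G\neq F$ that meets $A$ is contained in one of the two arcs of $A$.
\end{description}
A contact $\{s,t\}$ with $s\in\,]a,a'[$ and $t\in\,]b',b[$ is called {\it transverse}. Its level is $\min_{[s,t]}g$, and belongs to $]g(a),g(a')[$. Distinct transverse contacts have distinct levels, by (a).

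A {\it rung} is a face $G\neq F$ that touches both $F^-$ and $F^+$. By (d), its contacts with one of the two sides are transverse. Their levels are called the {\it levels of} $G$. A {\it cut of} $G$ is a pair of points of $\Sigma$ formed by the image of a contact of $G$ with $F^-$ and the image of a contact of $G$ with $F^+$.

\begin{proposition}
\label{rungs}
{\rm(i)} No single point separates $x$ from $y$. The pairs that separate $x$ from $y$ are exactly the cuts of the rungs.

\noindent{\rm(ii)} Given two distinct rungs, all the levels of one of them are larger than all the levels of the other. Write $G\prec G'$ when $G$ has the larger levels. Then $G\prec G'$ if and only if some cut of $G$ separates $y$ from a point of some cut of $G'$.

\noindent{\rm(iii)} Two distinct rungs $G$ and $G'$ touch if and only if there is a set of three points that separates $x$ from $y$, is minimal with this property, and meets both a cut of $G$ and a cut of $G'$. In that case, $G$ and $G'$ are consecutive for $\prec$.

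\noindent{\rm(iv)} Only finitely many rungs have a level in a given compact subset of $]g(a),g(a')[$.
\end{proposition}

\dem
An even set $Q$ has an even number of points in each face. By (d) and Proposition \ref{cuts}, a finite set $P\subset\Sigma\setminus\{x,y\}$ therefore separates $x$ from $y$ if and only if $p^{-1}(P)$ contains an even set $Q$ such that $\#(Q\cap F^-)$ is odd. In that case $\#(Q\cap F^+)$ is odd too, because the coloring defined by $Q$ gives different colors to $b$ and $b'$. Note that $Q$ is a disjoint union of contacts, one for each point of $p(Q)$.

\smallskip
(i) Since $F^-$ and $F^+$ do not touch, such a set $Q$ contains at least two contacts. Suppose that it contains exactly two. Then one has a single point in $F^-$, and the other has a single point in $F^+$. By (d), the two remaining points are not in $F$. They belong to the same face since $Q$ is even, and this face is a rung. Conversely, the two contacts defining a cut of a rung form an even set with one point in $F^-$.

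\smallskip
(ii) Let $\{s,t\}$ and $\{s',t'\}$ be transverse contacts of $F$ with $G$ and with $G'$ respectively, where $s,s'\in\,]a,a'[$, and suppose that $g(s)>g(s')$. We show that
\begin{equation}
\label{order}
\begin{array}{l}
\hbox{some cut of $G$ separates $y$ from every point of $p(G')$, and}\\
\hbox{no cut of $G'$ separates $y$ from a point of $p(G)$.}
\end{array}
\end{equation}
The roles of $G$ and $G'$ cannot be exchanged in (\ref{order}), so both assertions of (ii) will follow.

We have $[s,t]\subset\,]s',t'[$. By symmetry, assume that $t'\in F^+$. Then $G$ has a contact with a point $r\in F\,\cap\,]b',t'[$. Indeed, if $t\in F^+$ we take $r=t$. Otherwise $t\in G$, so that $G\subset\,]b',t'[$. Any contact of $G$ with $F^+$ is then suitable, as it can neither cross the leaf $s't'$ nor share an end with it.

Let $P$ be a cut of $G$ containing $p(r)$. The corresponding even set has one or three points in $]b',t'[$, so $P$ separates $y$ from $p(t')\in p(G')$. The set $p(G')$ is connected, and it avoids $P$ by (a). This gives the first line of (\ref{order}).

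If $u\in F\cap[b',r[$, then the connected set $p(F\cap[b',u])$ contains $y$ and avoids $P$. Hence $p(u)\notin p(G')$. The points of a cut of $G'$ lie in $p(G')$, and by (a) they do not lie in $p(G)$. So the connected set $p(F\cap[b',r])\cup p(G)$, which contains $y$, avoids every cut of $G'$. This gives the second line.

\smallskip
(iii) Suppose that $G$ and $G'$ touch. Take a contact between $F^-$ and $G$, one between $G$ and $G'$, and one between $G'$ and $F^+$. Their union is an even set with one point in $F^-$. Its image separates $x$ from $y$, and is minimal by (i) and (a).

Conversely, let $P$ be a set as in the statement and let $Q$ be an associated even set. Minimality gives $p(Q)=P$. So $Q$ consists of a contact between $F$ and $G$, a contact between $F$ and $G'$, and a third contact. As $Q$ is even, the third contact has one point in $G$ and one in $G'$.

Finally, if $G\prec G''\prec G'$, then by (\ref{order}) some cut of $G''$ separates $y$ from all points of $p(G')$ and from no point of $p(G)$. Thus $G$ and $G'$ do not touch.

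\smallskip
(iv) Suppose that there are infinitely many such rungs $G_n$. Choose contacts $\{s_n,s'_n\}$ and $\{t_n,t'_n\}$ with $s_n\in F^-$, $t_n\in F^+$ and $s'_n,t'_n\in G_n$, one of which has its level in the compact set. Along a subsequence, these points converge to $s,s',t,t'$.

If $s'\neq t'$, the line $s't'$ meets no component of $\DD\setminus L_0$, since the lines $s'_nt'_n$ would meet that component for all large $n$. Hence $s'\sim_0t'$, and $s\approx t$. One of $g(s)$, $g(t)$ lies in $]g(a),g(a')[$, so (a) forces $s\in F^-$ and $t\in F^+$. The line $st$ has points of $F$ on both sides, and therefore it is not a leaf of $L_0$. Thus $s\sim_gt$, contrary to the definition of a ladder.
\cq

Two sequences in $\{0,1\}^{\mathbb N}$ are {\it equivalent} if they become equal after a finite initial segment is removed from each, the two segments being of arbitrary lengths. An equivalence class is called a {\it code}. Each code is a countable set of sequences.

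Suppose that the levels of the rungs accumulate at $g(a)$. By (ii) and (iv), the rungs that follow a given one can be listed as $G_1\prec G_2\prec\cdots$. Set $w_k=1$ if $G_k$ touches $G_{k+1}$, and $w_k=0$ otherwise. The class of $(w_k)$ is the {\it code of the ladder}.

\begin{proposition}
\label{countable}
For every continuum $K$, there is a countable set ${\cal C}(K)$ of codes with the following property. Consider any $\sim_0$ and $g$ satisfying $(H_1)$--$(H_4)$, and any ladder whose code is defined. If there is a continuous injection $\varphi:C\to K$ such that $\varphi(C)\neq K$ and $\varphi(C\setminus\{x\})$ is open in $K$, then the code belongs to ${\cal C}(K)$.
\end{proposition}

\dem
We first explain how to compute the code from $(\Sigma,x,y)$. Form the graph whose edges are the pairs that separate $x$ from $y$. By Proposition \ref{rungs}(i) and (a), it is a disjoint union of complete bipartite graphs, one for each rung. Parts (ii) and (iii) then give the order of the rungs and tell which of them touch.

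Now identify $C$ with $\varphi(C)$. If a finite set $P$ does not contain $x$, it separates two points of $C$ in $K$ if and only if $P\cap C$ separates them in $C$. To extend a separation from $C$ to $K$, one adds $K\setminus(C\cup P)$ to the side of $x$. The same holds with $\Sigma$ in place of $K$. In particular, the minimal finite sets separating $x$ from $y$ are the same in the three spaces, and the above computation gives the same result in $(K,x,y)$ as in $(\Sigma,x,y)$. So the code is determined by the pair $(x,y)$ of points of $K$.

Both $x$ and $y$ are cut points of $K$, and no third point separates them. It remains to see that $K$ contains only countably many such pairs. This is classical (see \cite[Chapter III]{Why}), and we recall the argument. It uses the fact that if $K\setminus\{z\}$ is the disjoint union of two open sets, then each of them becomes connected when $z$ is added.

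Fix a countable dense subset of $K$. In this subset, choose $u$ separated from $y$ by $x$, and $v$ separated from $x$ by $y$. Then both $x$ and $y$ separate $u$ from $v$. For every $z$ that separates $u$ from $v$, fix a partition of $K\setminus\{z\}$ into open sets $U_z\ni u$ and $V_z\ni v$. For two such points $z\neq z'$, either $U_z\cup\{z\}\subset U_{z'}$ or the symmetric inclusion holds. This defines a total order, in which $x$ and $y$ are consecutive. The open sets $V_z\cap U_{z'}$ attached to the consecutive pairs $z<z'$ are disjoint, and they are nonempty because $K$ is connected. So there are countably many such pairs for each $(u,v)$.
\cq

\section{Proof of the main result}

From now on $\alpha\in\,]1,3/2[$. We begin with the construction of $\gasket$ given in \cite{LGM,CMR}.

Consider the stable L\'evy process with no negative jumps and Laplace exponent $\lambda^\alpha$, and let $\pi$ be its L\'evy measure. Let $\bN$ be the It\^o measure of its excursions above the running infimum, the local time being the opposite of this infimum. An excursion is denoted by $(X_t)_{0\leq t\leq\sigma}$, and $I_{s,t}=\inf_{[s,t]}X$. To each jump time $s$, attach an independent standard Brownian bridge $B_s$ of duration $X_s-X_{s-}$. The {\it label process} $Z$ is the continuous version of
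$$
Z_t=\sum_{s\leq t}B_s\big((I_{s,t}-X_{s-})^+\big)\;.
$$
We view $\bN$ as a measure on pairs $\omega=(X,Z)$, and $[0,\sigma]$ as a circle by identifying its endpoints. For $s<t$, set $s\sim_0t$ if $X_{s-}=X_t=I_{s,t}$. For a jump time $t$, let $t'$ be the first time after $t$ at which $X$ returns to $X_{t-}$. We take $g=Z$.

We use the following known results. The first three hold $\bN$-a.e.
\begin{description}
\item[(A)] The relation $\sim_0$ is closed, its classes have at most two points, and it defines a lamination. The faces of this lamination are the sets $\{r\in[t,t']:X_r=I_{t,r}\}$, where $t$ ranges over the jump times, and they are disjoint.
\item[(B)] The local minima of $Z$ have distinct values, and a time with a nontrivial class for $\sim_0$ has a trivial class for $\sim_Z$.
\item[(C)] The continuous pseudo-distance $D^*$ of \cite{CMR} satisfies $D^*(s,t)=0$ if and only if $s\sim_0t$ or $s\sim_Zt$.
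\item[(D)] For every $r>0$, we have $\bN(\min Z<-r)=\alpha(\alpha-1)/(2r^2)$.
\end{description}
Statement (A) describes the stable lamination of Kortchemski \cite{Kor}, whose quotient is the stable looptree \cite{CK}. The other three are proved in \cite{CMR}: (B) is part of the study of the minima of $Z$, (C) is the identification theorem, and (D) is the two-point function.

The space $\gasket$ is the metric quotient of $([0,1],D^*)$ under $\bN(\cdot\mid\sigma=1)$. By (C) and compactness, it is homeomorphic to the space $\Sigma$ of Section 2. Scaling does not change the topology, so we may work under $\bN$.

\medskip
A {\it decorated path} is a continuous function $B$ on an interval, together with a family of excursions $\omega_i=(X^i,Z^i)$ attached at points $u_i$ of this interval. When $B$ is a Brownian motion or a Brownian bridge, it is understood that the $(u_i,\omega_i)$ form an independent Poisson point process with intensity $du\,\bN(d\omega)$.

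We concatenate the excursions in the order of the $u_i$. Each time then has a {\it position} $u$, which depends continuously on the time. The label is $Z=B(u_i)+Z^i$ during the excursion $\omega_i$. The times that are not interior to an excursion form the {\it base}, and there the label is $Z=B(u)$. The faces of the decorated path are its base and the faces of its excursions. In this setting, $s\sim_Zt$ means that $Z_s=Z_t$ is the minimum of $Z$ between $s$ and $t$. The law of decorated Brownian motion is invariant when labels, positions and times are multiplied by $\lambda$, $\lambda^2$ and $\lambda^{2\alpha}$, the values of the $X^i$ being scaled like positions.

Let $\Lambda_\Delta$ be a decorated Brownian bridge of duration $\Delta$. If $t$ is a jump time of $\omega$, the part of $\omega$ over $[t,t']$, with labels recentered, is a decorated path $\Lambda^t$. We call it the {\it loop} at $t$. Let $\omega^t$ be the excursion obtained by cutting out this loop. The compensation formula, the strong Markov property and It\^o's excursion theory give
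\begin{equation}
\label{graft}
\bN\Big(\sum_t f(\omega^t,t,\Lambda^t)\Big)=\int\bN(d\omega)\int_0^\sigma ds\int\pi(d\Delta)\,E[f(\omega,s,\Lambda_\Delta)]
\end{equation}
for every nonnegative measurable function $f$.

\begin{lemma}
\label{hyp}
Assumptions $(H_1)$--$(H_4)$ hold $\bN$-a.e.
\end{lemma}

\dem
In view of (A) and (B), only $(H_4)$ needs a proof. We argue as at the end of the proof of \cite[Lemma 3.1]{LGP}. By (\ref{graft}), it is enough to consider the base of $\Lambda_\Delta$. Almost surely, none of the positions $0$, $\Delta$, $u_i$ is a one-sided local minimum of $B$. So a local minimum of $Z$ on the base can only occur at one of the countably many interior local minima $u$ of $B$. By L\'evy's modulus of continuity,
$$
\int_u^{u+\varepsilon}(B(v)-B(u))^{-2}\,dv=\infty
$$
for every small $\varepsilon>0$. By (D), excursions that reach labels smaller than $B(u)$ are a.s.~attached at positions arbitrarily close to $u$.
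\cq

Near the middle of a loop, we can work with a decorated two-sided Brownian motion $W$, which has label $0$ at position $0$ and time $0$. Its base is denoted by $F$. Read from the origin, its two {\it arms} $W^+$ and $W^-$ are independent decorated Brownian motions.

The law of $W$ between the positions $-r$ and $r$ is equivalent to the law of the middle half of $\Lambda_{4r}$, with labels recentered at the midpoint. By (\ref{graft}) and scaling, almost sure properties of bounded portions can thus be transferred in both directions between $W$ and the loops of $\omega$. In particular $(H_3)$, $(H_4)$, (a), (d) and the conclusions of Proposition \ref{rungs} hold for $W$ and its ladders.

For a decorated Brownian motion started from $0$, let $T_z$ be the first position at which $B=-z$. We say that $z\geq0$ is a {\it record} if no excursion attached before $T_z$ reaches a label smaller than $-z$. Equivalently, $Z$ equals its running minimum $-z$ at some time of the base. The next lemma is a computation of the kind that gives the threshold $3/2$ in \cite{CMR}.

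\begin{lemma}
\label{records}
The set of records is distributed as the closed range of a stable subordinator with index $\beta=2-\alpha$.
\end{lemma}

\dem
The decorated excursions of $B$ above its running minimum form a Poisson point process indexed by $z$. If the one with index $z$ has minimal label $-z-h$ with $h>0$, we say that it covers $]z,z+h[$. The records are the uncovered points. Let $\overline\mu(r)$ be the intensity of $\{h>r\}$. We compute in two ways the probability that no label before $T_z$ is smaller than $-z-r$. By (D),
$$
\exp\Big(-\int_r^{r+z}\overline\mu(v)\,dv\Big)
=E\Big[\exp\Big(-\int_0^{T_z}\frac{\alpha(\alpha-1)\,du}{2(B(u)+z+r)^2}\Big)\Big]
=\Big(\frac r{r+z}\Big)^{\alpha-1}.
$$
The last equality holds because $f(v)=v^{1-\alpha}$ is bounded on $[r,\infty[$ and solves $f''=\alpha(\alpha-1)v^{-2}f$. Hence $\overline\mu(r)=(\alpha-1)/r$.

By the theorem of Fitzsimmons, Fristedt and Shepp \cite{FFS}, if the function $\exp\int_z^1\overline\mu(v)\,dv$ is integrable near $z=0$, then the uncovered set is the closed range of a subordinator having this function as its potential density. Here the function is $z^{1-\alpha}=z^{\beta-1}$.
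\cq

Let $R^+$ and $R^-$ be the sets of records of the two arms. Fix $q>0$ and set $z_0=q$. For $n\geq1$, let $z_n$ be the first point after $z_{n-1}$ of $R^+$ if $n$ is odd, and of $R^-$ if $n$ is even. A fixed positive number is a.s.~not a record. So the sequence is strictly increasing, and $[z_{n-1},z_n[$ contains no record of the arm to which $z_n$ belongs.

For $n\geq2$, the numbers $z_{n-1}$ and $z_{n+1}$ are records of the same arm. The $n$-th {\it piece} is the part of this arm between $T_{z_{n-1}}$ and $T_{z_{n+1}}$. Let $Y_n$ be this piece, recentered and rescaled so that labels are divided by $z_n-z_{n-1}$. By the strong Markov property and scaling, $Y_2,Y_3,\ldots$ are independent, and each is a decorated Brownian motion stopped at its first record after $1$.

In particular, the ratios $\rho_n=(z_{n+1}-z_n)/(z_n-z_{n-1})$, $n\geq2$, are independent copies of the overshoot over $1$ of a stable subordinator. Their density is $\frac{\sin\pi\beta}{\pi}\,v^{-\beta}(1+v)^{-1}$ (see \cite{Ber}), whence
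$$
E[\rho_n^{\,s}]=\frac{\sin\pi\beta}{\sin\pi(\beta-s)}\quad\hbox{for small }|s|\;,\qquad E[\log\rho_n]=\pi\cot\pi\beta\;.
$$
The last quantity is negative, because $\alpha<3/2$ means $\beta>1/2$. Therefore $z_n$ increases a.s.~to a finite limit $z_\infty(q)$, which is the first point of $R^+\cap R^-$ after $q$. The same argument works when the paths start from different labels and $q$ is large, and it gives the following statement.
\begin{description}
\item[(E)] Two independent decorated Brownian motions, started from arbitrary labels, a.s.~have common record labels that are arbitrarily low.
\end{description}

By scaling, $z_\infty(q)\to0$ a.s.~as $q\downarrow0$. So the last point $z_*(q)$ of $R^+\cap R^-$ before $q$ is positive. The four times corresponding to the records $z_*(q)$ and $z_\infty(q)$ form a ladder on $F$, which we denote by ${\cal L}_q$. Its rungs are related to the pieces as follows.

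First, a contact within one arm cannot have the time of a record strictly between its two points. That time would be a local minimum, contrary to $(H_4)$. Second, a transverse contact with a point in the $n$-th piece has level $-z$ for some $z\in[z_{n-1},z_{n+1}]$. If its other point is in $F$, then $z$ is a record of the other arm, and so $z\in[z_n,z_{n+1}[$. With Proposition \ref{rungs}, these remarks give three properties.
\begin{description}
\item[(P1)] Each piece contains finitely many rungs, which precede those of the later pieces. The rungs contained in the pieces form a final segment for $\prec$.
\item[(P2)] Faces contained in the $n$-th and the $n'$-th pieces do not touch if $|n-n'|\geq2$.
\item[(P3)] The rungs in the pieces of index at least $2n$, their order and the pairs of them that touch are given by a measurable function of $(Y_{2n},Y_{2n+1},\ldots)$, which does not depend on $n$ or on $q$.
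\end{description}
For (P3), note that these variables determine the corresponding pieces up to a common scaling and a common shift of labels. Since a piece starts at a record, one can also tell from the piece alone at which of its times $Z$ equals its running minimum from the origin.

The next two lemmas are proved in Section 4.

\begin{lemma}
\label{long}
Let $m\geq2$. With positive probability, the pieces contain rungs $G_1\prec\cdots\prec G_m$ such that $G_i$ touches $G_{i+1}$ for every $i<m$.
\end{lemma}

\begin{lemma}
\label{empty}
With positive probability, the piece of index $2$ contains no rung.
\end{lemma}

\begin{proposition}
\label{diffuse}
Let $\cal C$ be a countable set of codes, and let $\Delta>0$. Almost surely, the base of $\Lambda_\Delta$ carries a ladder whose code is defined and does not belong to $\cal C$.
\end{proposition}

\dem
Fix $q>0$. By (P3), the two lemmas and the ergodic theorem, the following holds a.s. For every $m$, chains as in Lemma \ref{long} occur beyond every piece, and infinitely many pieces contain no rung. In particular, the code of ${\cal L}_q$ is defined.

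Let $w^{(n)}$ be the binary sequence associated with the rungs in the pieces of index at least $2n$. Since rungs that touch are consecutive, it contains arbitrarily long runs of ones. By (P2), the last rung before an empty piece does not touch the first rung after it, so $w^{(n)}$ also contains zeros. Hence $w^{(n)}$ is a.s.~not periodic.

By (P3), the sequence $(w^{(n)})_{n\geq1}$ is stationary and ergodic. Suppose that $P(w^{(1)}=w)>0$ for some $w$. Then a.s.~$w^{(n)}=w$ for infinitely many $n$. We can choose two such indices $n<n'$ with at least one rung in the pieces $2n,\ldots,2n'-1$. Then $w^{(n')}$ is obtained from $w^{(n)}$ by removing a nonempty initial segment, so $w$ is periodic. This is impossible, and the law of $w^{(1)}$ has no atom.

The union of the codes in $\cal C$ is a countable set of sequences. Thus a.s., for every rational $q>0$, the code of ${\cal L}_q$ is not in $\cal C$. For $q$ small enough, ${\cal L}_q$ lies between the positions $-\Delta/4$ and $\Delta/4$. The result follows by equivalence of laws.
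\cq

\noindent{\bf Proof of Theorem \ref{main}.}
Say that two spaces {\it overlap} if some nonempty open subset of the first is homeomorphic to an open subset of the second.

(i) Let $K$ be a continuum. By Proposition \ref{diffuse} and (\ref{graft}), $\bN$-a.e.~every loop carries a ladder whose code is defined and is not in ${\cal C}(K)$. Moreover, every nonempty open interval of times contains the interval $[t,t']$ of some loop. Indeed, it contains a complete excursion of $X$ above its infimum since a rational time, and this excursion has jumps.

Suppose that $\varphi$ is a homeomorphism from a nonempty open set $U\subset\Sigma$ onto an open subset of $K$. Choose a loop inside $p^{-1}(U)$, and a ladder as above on this loop. Then $C\subset U$, and $\varphi(C\setminus\{x\})$ is open in $K$. We also have $\varphi(C)\neq K$, since otherwise $C=U$ would be a proper open and closed subset of $\Sigma$. This contradicts Proposition \ref{countable}. So $\Sigma$ and $K$ do not overlap, $\bN$-a.e.

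To replace $K$ by an independent random space, we need measurability. Consider the pairs of closed equivalence relations on $[0,1]$ whose quotients overlap. After restriction, a homeomorphism realizing the overlap is described by a compact subset of $[0,1]^2$ and two open subsets of $[0,1]$, subject to Borel conditions. These pairs thus form an analytic set, which is universally measurable \cite{Kec}. Fubini's theorem now gives the assertion about independent copies.

\smallskip
(ii) Let $\Sigma(\Lambda)$ be the quotient of the time interval of a loop $\Lambda$ by $\sim_0$ and $\sim_Z$, the two endpoints being identified. The proof of (i), applied to the loops of the excursions of $\Lambda_\Delta$, shows that $\Sigma(\Lambda_\Delta)$ a.s.~does not overlap a given continuum. By Fubini's theorem, the spaces of two independent decorated bridges a.s.~do not overlap, whatever their durations. Applying (\ref{graft}) twice, we find that $\bN$-a.e.~the spaces $\Sigma(\Lambda^s)$ and $\Sigma(\Lambda^t)$ do not overlap for any two loops with disjoint time intervals. Let $t_*$ be the time of the minimum of $Z$. If $t_*\notin[t,t']$, then $\Sigma(\Lambda^t)$ is homeomorphic to $p([t,t'])$.

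Let $\varphi:U\to V$ be a homeomorphism between open subsets of $\Sigma$ that moves some point. After shrinking $U$, we may assume that $U$ and $V$ are nonempty, disjoint, and do not contain $p(t_*)$. Choose a loop $[t,t']\subset p^{-1}(V)$. The interior $V'$ of $p([t,t'])$ is nonempty, because it contains $C\setminus\{x\}$ for any ladder on this loop. Next choose a loop $[s,s']\subset p^{-1}(\varphi^{-1}(V'))$. The two time intervals are disjoint, and $\varphi$ maps the nonempty interior of $p([s,s'])$ onto an open subset of $p([t,t'])$. This is a contradiction.
\cq

\noindent{\bf Proof of Corollary \ref{discrete}.}
By \cite[Theorem 1.1]{CMR} and Skorokhod's theorem, we may assume that ${\bf m}_n$ and ${\bf m}'_n$ converge a.s.~to independent spaces $E$ and $E'$, each distributed as a constant multiple of $\gasket$. Fix an outcome for which $E$ and $E'$ are not homeomorphic and the identity is the only homeomorphism of $E$. It suffices to show that the event of the corollary holds for all large $n$. We embed the spaces isometrically in a common compact space, in which the convergences hold for the Hausdorff distance.

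Suppose that there are $(\eta,\varepsilon_n)$-equivalences $f_n:{\bf m}_n\to{\bf m}'_n$ for infinitely many $n$. Along a subsequence, their graphs converge to a compact set $\Gamma\subset E\times E'$, which projects onto both factors. If $(u,u')$ and $(v,v')$ are in $\Gamma$, then $d(u',v')\leq\eta(d(u,v))$ and $d(u,v)\leq\eta(d(u',v'))$. So $\Gamma$ is the graph of a homeomorphism, which is impossible. In the same way, equivalences from ${\bf m}_n$ to itself that move a vertex by at least $\delta$ would produce a homeomorphism of $E$ other than the identity.
\cq

\section{Proof of the two lemmas on rungs}

In both proofs, we attach finitely many new excursions to $W$. Let $\Pi$ be a Poisson point process with intensity $\mu$, and let $(\xi_1,\ldots,\xi_m)$ be independent of $\Pi$, with a law that is absolutely continuous with respect to $\mu^{\otimes m}$. By the Mecke formula \cite[Chapter 4]{LP}, the law of $\Pi+\sum_i\delta_{\xi_i}$ is absolutely continuous with respect to that of $\Pi$. This remains true if the tuple is selected from a countable family of such tuples by a rule that depends on $\Pi$, since a countable union of null events is null. We apply this conditionally on $B$. To prove that $W$ has some property with positive probability, it is thus enough to obtain that property by such an addition.

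\medskip
\noindent{\bf Proof of Lemma \ref{long}.}
We add $M=m+2$ excursions $e_1,\ldots,e_M$. The excursion $e_i$ is attached to $W^+$ if $i$ is odd and to $W^-$ if $i$ is even. For each $i$, take the following objects, all independent and independent of $W$: two decorated Brownian motions $V_i$ and $V'_i$, a uniform variable $\theta_i$ in $[0,1]$, and a pair $(\omega_i,s_i)$ whose law is absolutely continuous with respect to $\bN(d\omega){\bf 1}_{[0,\sigma]}(s)\,ds$.

The construction depends on positive integers $k_i$ and $\ell_i$, to be chosen below. Build a loop whose duration is uniform in $[2\ell_i+1,2\ell_i+2]$ as follows. Its two end portions of duration $\ell_i$, read from the ends, are the initial portions of $V_i$ and $V'_i$. They are joined by a conditionally independent decorated Brownian bridge. Let $G_i$ be the base of this loop, and let $e_i$ be obtained by inserting the loop in $\omega_i$ at time $s_i$. We attach $e_i$ to its arm at distance $k_i+\theta_i$ from the origin, the loop being oriented so that $V_i$ is the end closer to the origin.

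Given its duration, the law of the loop is absolutely continuous with respect to that of a decorated Brownian bridge. By (\ref{graft}), the law of $e_i$ is absolutely continuous with respect to $\bN$ for each fixed $\ell_i$. So the principle above applies, however the integers are chosen.

Let $h_i$ be the label at the two ends of the loop. It is the label of the attachment point plus the label of $\omega_i$ at time $s_i$, and it does not depend on $\ell_i$. We regard $V_i$ and $V'_i$ as started from $h_i$. By (E), almost surely for all choices of the $k_i$, each of the following pairs has arbitrarily low common record labels:
\begin{itemize}
\item $V_i$ and the arm that does not carry $e_i$;
\item $V'_i$ and the part of the arm carrying $e_i$ that lies beyond the attachment point;
\item $V_i$ and $V_{i+1}$, if $i<M$.
\end{itemize}
Such a common record gives a contact in the modified path under two conditions. The integers $\ell_j$ involved must be large enough for the record to be on the loop. Also, the label must be lower than all the other labels between its two times. These other labels are those between the starting points of the two paths, and those of any new excursions attached to the portion of arm that is used.

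Set $k_1=1$. For $i=1,\ldots,M$, we perform the following steps. When they begin, $e_1,\ldots,e_{i-1}$ and $k_i$ have been fixed.
\begin{enumerate}
\item Choose a common record of $V_i$ and the opposite arm. Take it lower than all labels of $e_1,\ldots,e_{i-1}$, of $\omega_i$ once attached, and of the arm of $e_i$ up to the attachment point.
\item Choose a common record of $V'_i$ and the arm of $e_i$ beyond the attachment point, lower than all labels of $\omega_i$ once attached.
\item If $i<M$, choose $k_{i+1}$ larger than the distances to the origin of all the positions used so far on the arms. Everything between the starting points of $V_i$ and $V_{i+1}$ is now fixed. Choose a common record of $V_i$ and $V_{i+1}$ lower than all labels found there.
\item Choose $\ell_i$ larger than the positions of all the records selected on $V_i$ and $V'_i$. This fixes $e_i$.
\end{enumerate}
By the choice of $k_{i+1}$, no later excursion is attached between the two times of a contact already selected. In the modified path, each $G_i$ therefore touches $F$ on both arms, and $G_i$ touches $G_{i+1}$. The levels $-d_i$ of the contacts chosen in step 1 satisfy $0<d_1<\cdots<d_M$.

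By absolute continuity, the modified path has all the almost sure properties of $W$. By (a), $d_1$ is not a common record of its two arms. So there is a rational $q$ such that $q<d_1<z_\infty(q)$, and the first contact of $G_1$ is a transverse contact of ${\cal L}_q$. By (d), all the faces $G_i$ and their contacts lie in the two arcs of this ladder. Hence they are rungs, and $G_1\prec\cdots\prec G_M$.

The $d_i$ are records of the two arms alternately, whereas each of the intervals $[z_0,z_1[$ and $[z_1,z_2[$ contains records of only one arm. Therefore $d_3\geq z_2$, and the $m$ rungs $G_3,\ldots,G_M$ are contained in the pieces. It follows that the event of the lemma has positive probability under the law of $W$ for some rational $q$. By (P3), this probability does not depend on $q$.
\cq

\noindent{\bf Proof of Lemma \ref{empty}.}
The piece of index $2$ lies in $W^+$ and contains finitely many rungs. Let $\Gamma$ be the set of all contacts between one of these rungs and the part of $F$ in $W^+$. These contacts lie in the piece, so $\Gamma$ is compact. We destroy them without changing the running minimum of $Z$ along $W^+$.

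Let $\{s,t\}\in\Gamma$, where $s$ is in a rung and $t\in F$. Set
$$
\lambda=Z_s\;,\qquad \lambda'=\min_{[0,s\wedge t]}Z\;.
$$
Then $\lambda'<\lambda$, for otherwise the face point $s\wedge t$ would be a local minimum of $Z$. By $(H_3)$, the time $t$ is not an endpoint of the excursion that contains $s$. So $s$ and $t$ have different positions.

Choose a nondegenerate compact interval $J$ strictly between these two positions, and a nondegenerate compact interval $I\subset\,]\lambda',\lambda[$, both with rational endpoints. We have $B\geq\lambda$ on $J$. By (D), the set
$$
\Omega_{J,I}=\{(u,\omega):u\in J,\ B(u)+\min Z(\omega)\in I\}
$$
has positive measure for $du\,\bN(d\omega)$.

Attaching any element of $\Omega_{J,I}$ destroys the contact $\{s,t\}$, and all the contacts of $\Gamma$ in a neighborhood of it that does not depend on the element. The new excursion comes after the time $s\wedge t$ and its labels are larger than $\lambda'$. So it stays strictly above the running minimum.

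By compactness, finitely many pairs $(J,I)$ suffice to destroy all of $\Gamma$. Conditionally on $B$, sample in advance, and independently, one point in each set $\Omega_{J,I}$ of positive measure, with a law that is absolutely continuous with respect to $du\,\bN(d\omega)$. Then attach the points corresponding to the selected pairs. This is an addition of the kind allowed at the beginning of the section.

The records of both arms are unchanged, and so are the numbers $z_n$. The faces of the new excursions have no transverse contact, since they stay above the running minimum. No contact is created between old faces, and the former rungs of the piece no longer touch $F$ in $W^+$. Hence the piece of index $2$ of the modified path contains no rung.
\cq

\end{document}
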